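# Sharp Budgets for Online False Discovery Exceedance Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much wealth an alpha-investing algorithm may earn from its rejections while controlling the false discovery exceedance (FDX) uniformly over time. The SupLORD theorem of Xu and Ramdas gives a sufficient condition on the boost sequence. We compute the exact worst-case FDX of every boost sequence, which gives a necessary and sufficient condition. Every SupLORD budget can be strictly enlarged, and an integral test identifies the fastest possible growth. We then give a dynamic algorithm that controls FDX from the first rejection onward, assuming only conditional superuniformity. In the two-group model, its limiting power matches the best possible for any procedure, even an offline one that knows the model. Finally, we find the optimal constant in SupLORD's bound on the expected supremum of the false discovery proportion.

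## 1 Introduction to Online FDX Control

In online multiple testing, hypotheses $H_1,H_2,\dots$ arrive in sequence with p-variables $P_1,P_2,\dots$. Before seeing $P_k$, an algorithm chooses an alpha value $\alpha_k\in[0,1]$, and it rejects $H_k$ if $P_k\le\alpha_k$. Let $\mathcal R_k$ be the set of rejections by time $k$, and let $\mathcal H_0$ be the unknown set of nulls. The number of false discoveries and the false discovery proportion are
$$V_k\equiv|\mathcal R_k\cap\mathcal H_0|,\qquad \mathrm{FDP}(\mathcal R_k)\equiv\frac{V_k}{|\mathcal R_k|\vee1}.$$

Let $t_r$ be the time of the $r$th rejection. Given a threshold $\epsilon\in(0,1)$ and a delay $r^*\ge1$, our error metrics are
$$\mathrm{FDX}\equiv\mathbb P\big(\mathrm{FDP}(\mathcal R_k)\ge\epsilon\text{ for some }k\ge t_{r^*}\big),\qquad \mathrm{SupFD}\equiv\mathbb E\Big[\sup_{k\ge t_{r^*}}\mathrm{FDP}(\mathcal R_k)\Big].\tag{1}$$
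We call the event in the first definition an *exceedance*. The goal is to make many true discoveries subject to $\mathrm{FDX}\le\delta$, for a given $\delta\in(0,1)$.

The SupLORD algorithm of Xu and Ramdas [1] achieves this control through a bound of Katsevich and Ramdas [2]. After the delay it earns $\epsilon/\kappa$ per rejection, where $\kappa>1$. In its basic form with $\delta=0.05$, $\kappa\approx2.16$. Later work improved the underlying bound by stitching [3] and by closed testing [4]. We ask which boost sequences control FDX, and how much power online FDX control must cost.

### 1.1 Notation and Assumptions on P-Variables

**Abbreviations.** We write XR for [1], KR for [2], and MBR for Meah, Blanchard and Roquain [3].

**Notation.** Let $A_k\equiv\sum_{i\le k}\alpha_i$, and let $A_k^0$ be the same sum restricted to nulls. The *rank* of the $r$th rejection is $r$. Throughout, $\xi_1,\xi_2,\dots$ are independent standard exponential variables, $\Gamma_j\equiv\xi_1+\dots+\xi_j$, and $(N_t)$ is the Poisson process with arrival times $\Gamma_j$.

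XR write the exceedance event as $\{\sup_k\mathrm{FDP}(\mathcal R_k)\ge\epsilon\}$. This differs from (1) only when the FDP approaches $\epsilon$ without reaching it. That has probability zero for SupLORD, but it is the intended behavior of the optimal algorithm in Section 4. Our event always contains $\{\sup_k\mathrm{FDP}(\mathcal R_k)>\epsilon\}$.

**P-variable assumptions.** Let $(\mathcal F_k)$ be a filtration for which $\mathcal R_k$ is adapted and $\alpha_k$ is predictable. We assume *conditional superuniformity*:
$$\mathbb P(P_k\le s\mid\mathcal F_{k-1})\le s\qquad\text{for }k\in\mathcal H_0,\ s\in[0,1].\tag{2}$$
One may use the filtration of past decisions, as XR do. The only exception is the adaptive algorithm of Section 4, whose filtration must contain the past p-variables.

### 1.2 Summary of Contributions

**Exact FDX control.** Theorem 1 gives the worst-case FDX of every boost sequence, for every threshold and delay. When no single boost exceeds one, we solve the resulting optimization explicitly. Corollary 1 then strictly improves SupLORD for all of its parameter choices.

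**The largest long-run budget.** Theorem 3 determines how close the total wealth can come to $\epsilon r$ after $r$ rejections. The unavoidable shortfall is $\sqrt{2\epsilon r\log\log r}$ to first order. Delaying control does not reduce it.

**Optimal dynamic scheduling.** XR ask whether dynamic scheduling can be made provably optimal. Theorem 4 gives a schedule whose limiting power is optimal among all procedures.

**Optimal SupFD constant.** Theorem 5 replaces the constant $1.419$ of XR by the best possible one, about $1.35$.

| Method | Condition on boosts | Wealth earned by rank $r$ | Limiting power (Section 4) |
|---|---|---|---|
| SupLORD | sufficient | $\epsilon r/\kappa-O(1)$ | at most Benjamini–Hochberg at level $\epsilon/\kappa$ |
| Budget derived from MBR | sufficient | $\epsilon r-O(\sqrt{r\log\log r})$ | at most Benjamini–Hochberg at level $\epsilon$ |
| This paper | necessary and sufficient | exact integral test | offline oracle, with refunds |

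## 2 Generalized Alpha-Investing (GAI) With a Budget

A GAI algorithm [5, 6, 7] pays $\alpha_k$ from its wealth for each test and receives a boost for each rejection. It is convenient to track total income. A *budget* is a sequence $0<b_1\le b_2\le\cdots$, and an algorithm *obeys* $b$ if
$$A_k\le b_{|\mathcal R_{k-1}|+1}\qquad\text{for all }k.\tag{3}$$
The initial wealth is $b_1$, and the boost for the $r$th rejection is $\beta_r\equiv b_{r+1}-b_r$. The wealth at time $k$ is $W(k)\equiv b_{|\mathcal R_k|+1}-A_k$, so (3) says that $\alpha_k\le W(k-1)$. The spending schedule is otherwise arbitrary.

**An example: SupLORD.** Fix an offset $a>0$; the main text of XR takes $a=1$. Put $\lambda\equiv\log(1/\delta)/a$ and $\kappa\equiv\lambda/\log(1+\lambda)$. Every algorithm satisfying their boost conditions obeys
$$b^{\mathrm{XR}}_r\equiv\epsilon\max(r,r^*)/\kappa-a,$$
which we assume is positive. Their main theorem states that these algorithms have $\mathrm{FDX}\le\delta$.

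## 3 Exact FDX Control

### 3.1 Characterizing the Valid Boost Sequences

Put $m_r\equiv\lceil\epsilon\max(r,r^*)\rceil$ and fix a horizon $n\ge r^*$. We define functions $U_{r,v}:[0,\infty)\to[0,1]$ for $0\le r\le n$ and integers $v\ge0$. The value $U_{r,v}(w)$ represents the largest chance of an exceedance by rank $n$, starting from $r$ rejections, $v$ false discoveries and wealth $w$.

Set $U_{r,v}\equiv1$ if $v\ge m_r$, and $U_{n,v}\equiv0$ if $v<m_n$. In the remaining cases, let
$$g(w)\equiv U_{r+1,v}(w+\beta_{r+1}),\qquad h(w)\equiv U_{r+1,v+1}(w+\beta_{r+1})$$
be the values after a true and a false discovery, and set
$$U_{r,v}(w)\equiv\sup\Big\{\sum_{i=1}^{M}s_{i-1}x_i\,h(w_i)+s_M\,g(w_M)\Big\}.\tag{4}$$
Here $s_i=\prod_{l\le i}(1-x_l)$ and $w_i=w-\sum_{l\le i}x_l$. The supremum is over $M\ge0$ and $x_1,\dots,x_M\in[0,1]$ with $w_M\ge0$. Finally, let $\Phi(b)$ be the supremum of $U_{0,0}(b_1)$ over all horizons $n$.

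**Theorem 1.** *Let $\epsilon\in(0,1)$, let $r^*\ge1$, and let $b$ be any budget.*

*(a) The supremum of FDX, over algorithms obeying $b$ and distributions satisfying (2), equals $\Phi(b)$. It is approached under one fixed distribution with independent p-variables. Hence $b$ controls FDX at level $\delta$ for every spending schedule if and only if $\Phi(b)\le\delta$.*

*(b) Suppose that $\beta_r\le1$ for all $r$. If $g(1)=1$, then $U_{r,v}=g$. Otherwise, with $z\equiv\inf\{w\ge0:h(w)=1\}\in[0,\infty]$,*
$$U_{r,v}(w)=\begin{cases}e^{-w}g(0)+\displaystyle\int_0^w e^{t-w}h(t)\,dt,&w\le z,\\[2mm] \min\big\{1,\ U_{r,v}(z)+(w-z)\big(1-U_{r,v}(z)\big)\big\},&w>z.\end{cases}\tag{5}$$

The proof is in Appendix A. Part (a) is a dynamic programming argument. The main work is in part (b), which eliminates the optimization over schedules. Each function in (5) has finitely many pieces, each an affine function plus a polynomial times $e^{-w}$. Part (b) places no restriction on the initial wealth, and it covers every SupLORD budget.

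Formula (5) also describes the worst schedule. It tests nulls at infinitesimal levels, unless one more false discovery would allow it to force an exceedance. In that case it stakes the surplus $w-z$, capped at one, on a single test. These are timid and bold play in the terminology of Dubins and Savage [8].

### 3.2 An Exact Form of the KR Bound

To design budgets, it helps to have a bound that ignores ranks. A *boundary* is a sequence $c$ with $c_0=0$ and $0\le c_j-c_{j-1}\le1$. Starting from $X_0=0$, define
$$D_j\equiv(c_j-X_{j-1})_+,\qquad X_j\equiv\max(X_{j-1},c_j)+\xi_j,\qquad \Psi(c)\equiv1-\mathbb E\prod_{j\ge1}(1-D_j).$$
Also let $\Pi(c)\equiv\mathbb P(\Gamma_j\le c_j\text{ for some }j\ge1)$.

**Theorem 2.** *Let $c$ be a boundary.*

*(a) Over all predictable alpha values and all distributions satisfying (2),*
$$\sup\ \mathbb P\big(V_k\ge1\text{ and }A_k^0\le c_{V_k}\text{ for some }k\big)=\Psi(c).$$

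*(b) $\Pi(c)\le\Psi(c)\le\frac{e}{e-1}\Pi(c)$.*

*(c) If $b_{\lfloor j/\epsilon\rfloor}\le c_j$ for all integers $j\ge\epsilon r^*$, then $\Phi(b)\le\Psi(c)$.*

The proof is in Appendix B. The KR bound corresponds to $c_j=(j/\kappa-a)_+$.

### 3.3 Deriving the Largest Boost Sequences

Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing, and put
$$I(\psi)\equiv\sum_{j\ge1}\frac{\psi(j)}{j}\,e^{-\psi(j)^2/2}.$$
Call a budget *$\psi$-large* if, for some constant $K$,
$$b_r\ge\epsilon r-\sqrt{\epsilon r}\,\psi(\epsilon r)-K\qquad\text{for all }r\ge1/\epsilon.$$

**Theorem 3.** *(a) If $I(\psi)<\infty$, then for every $\delta\in(0,1)$ some $\psi$-large budget has $\Phi(b)\le\delta$ with $r^*=1$.*

*(b) If $I(\psi)=\infty$, then every $\psi$-large budget has $\Phi(b)=1$, for every $r^*$.*

For example, if $\psi(t)^2=2\log\log t+p\log\log\log t$ for large $t$, then control is possible exactly when $p>3$. The budget in (a) is
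$$c_j=\max\Big\{\eta j,\ \max_{1\le i\le j}\big(i-\sqrt i\,\psi(i)\big)-K\Big\},\qquad b_r=c(\epsilon r).\tag{6}$$
Here $c(\cdot)$ is the linear interpolation with $c(0)=0$, and $\eta\in(0,1)$ and $K>0$ are chosen to make $\Psi(c)$ small.

Our **default budget** is (6) with $\psi(t)=\sqrt{3\log\log(t+16)}$. Its boosts are at most $\epsilon$ and converge to $\epsilon$.

**Corollary 1.** *For every choice of SupLORD parameters, there is a budget $b$ such that*
$$b_r>b_r^{\mathrm{XR}}\text{ for all }r,\qquad \beta_r\to\epsilon,\qquad \Phi(b)=\delta.$$

Both results are proved in Appendix C. For $\epsilon=0.15$, $\delta=0.05$ and $a=1$, the long-run boost rises from about $0.069$ to $0.15$.

## 4 Dynamic Scheduling With Optimal Power

A larger budget helps only if it is spent well. Moreover, (3) charges for non-null hypotheses, although testing them cannot produce false discoveries. We address both issues.

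### 4.1 Block Scheduling Formulation

Take the default budget with $\Psi(c)\le\delta/2$, and a spending sequence $\gamma_k\ge0$ that sums to one. Split time into consecutive blocks $\mathcal I_1,\mathcal I_2,\dots$ with $|\mathcal I_i|=i$. Let $B_i$ be the total boost earned in block $i$. Starting from $\ell_1=0$, set
$$\alpha_k=\min\{1,\ \ell_i+b_1\gamma_k\}\quad(k\in\mathcal I_i),\qquad \ell_{i+1}=\min\Big\{1,\ \frac{B_i+i(1-\hat\pi_i)\ell_i}{i+1}\Big\}.\tag{7}$$

The **plain** version takes $\hat\pi_i=1$, and so spreads each block's earnings over the next block. The **adaptive** version also refunds wealth spent on non-nulls. It counts large p-values, as in Storey's estimator [9] and SAFFRON [10]:
$$\hat\pi_i=\min\Big\{1,\ i^{-3/4}\Big(L_i+\sqrt{\tfrac i2\log\tfrac{2i(i+1)}{\delta}}\Big)\Big\},\qquad L_i\equiv\big|\{k\in\mathcal I_i:P_k>1-i^{-1/4}\}\big|.$$

### 4.2 Power in the Two-Group Model

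In the *two-group model*, the hypotheses and their p-variables are i.i.d. Each hypothesis is null with probability $\pi_0\in(\epsilon,1)$, and null p-variables are uniform. Non-null p-variables have a continuous, strictly concave c.d.f. $F$ with
$$F(0)=0,\qquad F'(1-)=0,\qquad \sum_kF(\gamma_k)=\infty.$$
The last condition forces $F'(0+)=\infty$. The one-sided Gaussian model simulated by XR qualifies with $\gamma_k\propto1/(k\log^2(k+1))$, because $F(t)/t$ then grows faster than every power of $\log(1/t)$.

Put $\pi_1=1-\pi_0$ and $G(t)=\pi_0t+\pi_1F(t)$. For $p>\epsilon$, let $\tau_p$ be the unique root in $(0,1)$ of $p\tau=\epsilon G(\tau)$. This is the limiting threshold of the offline Benjamini–Hochberg procedure at level $\epsilon/p$ [11]. For $\mathcal S\subseteq\{1,\dots,n\}$, define $\mathrm{Pow}_n(\mathcal S)\equiv|\mathcal S\setminus\mathcal H_0|/(\pi_1n)$.

**Theorem 4.** *Assuming only (2), both versions of (7) have $\mathrm{FDX}\le\delta$ with $r^*=1$, and the plain version obeys $b$. In the two-group model, the following hold almost surely.*

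*(a) $\mathrm{Pow}_n(\mathcal R_n)$ converges to $F(\tau_1)$ for the plain version, and to $F(\tau_{\pi_0})$ for the adaptive version.*

*(b) Let $p\ge1$. Any algorithm obeying a budget with $\limsup b_r/r\le\epsilon/p$ has $\limsup\mathrm{Pow}_n(\mathcal R_n)\le F(\tau_p)$. This applies with $p=\kappa$ to SupLORD, and with $p=1$ to every budget with boosts at most one and $\Phi(b)<1$.*

*(c) Any sets $\mathcal S_n\subseteq\{1,\dots,n\}$ computed from $P_1,\dots,P_n$, possibly using $F$ and $\pi_0$, satisfy*
$$\limsup_n\ \mathrm{Pow}_n(\mathcal S_n)\,\mathbf 1\{\mathrm{FDP}(\mathcal S_n)\le\epsilon\}\le F(\tau_{\pi_0}).$$

The proof is in Appendix D. Since $\tau_\kappa<\tau_1<\tau_{\pi_0}$, both versions have strictly more limiting power than SupLORD under any schedule. By (c), the adaptive version loses no limiting power by deciding online, by controlling the FDP at all times, or by not knowing the model.

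## 5 The Optimal Constant for SupFD Control

For $a=1$, XR bound SupFD by about $1.419$ times the boost. This also bounds the false discovery rate (FDR) at stopping times after $t_{r^*}$. The best constant is
$$C_a\equiv\mathbb E\sup_{t\ge0}\frac{N_t}{a+t}=1+\int_0^\infty\frac{\mathbb E(N_t-t-a)_+}{(a+t)^2}\,dt.\tag{8}$$

**Theorem 5.** *Assume (2), and let $\beta r^*>a>0$. Every algorithm obeying $b_r=\beta\max(r,r^*)-a$ has $\mathrm{SupFD}\le C_a\beta$. No smaller constant works for all $\beta$ and $r^*$.*

The theorem and the identity in (8) are proved in Appendix E. Numerical integration gives $C_1\approx1.35$.

## 6 Related Work on Online Error Control

Alpha-investing is due to Foster and Stine [5], and was generalized by Aharoni and Rosset [6]. Javanmard and Montanari [7] gave the first online FDX guarantee. The delayed formulation, and the idea of converting a time-uniform FDP bound into a boost sequence, come from XR.

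MBR removed the factor $\kappa$ from the KR bound asymptotically. A long-run boost of $\epsilon$ can therefore already be deduced from their work. Our additions are the exact criterion, the sharp correction term and the matching impossibility result.

Fischer and Ramdas [4] improve the bounds of KR and MBR by online closed testing. Theorem 2 calibrates exactly the intersection tests that compare $V_k$ with $A_k^0$ through a boundary. Their framework also allows other tests, and we do not claim to dominate those path by path. Theorem 4(c) does bound the limiting power of every resulting procedure. SupFD control under arbitrary dependence is studied in [12, 13].

The recent preprint [14] finds exact boundary-crossing probabilities for adapted indicators in terms of their compensator, also using Poisson processes and convexity. Theorem 2(a) is a result of this type, and we claim no priority for it as a probability inequality. Theorem 1 concerns a different problem, in which true and false discoveries both change the available wealth and the exceedance threshold.

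Chen and Arias-Castro [15] study the power of online FDR procedures under sparsity. Gang, Sun and Wang [16] develop model-based adaptive procedures for FDR. The bound in Theorem 4(c) is the classical oracle argument [11, 17]. Our contribution there is to attain it under a finite-sample, time-uniform FDX guarantee that does not rely on the model.

## 7 Summary

We have replaced the sufficient condition behind SupLORD by an exact one, and found the largest long-run budgets. We have also given an online algorithm with oracle limiting power and identified the best SupFD constant.

The exactness in Theorem 1 refers to the worst spending schedule, so a particular schedule may still be conservative. The power result is asymptotic, and we have not run experiments. The best rate of convergence to the oracle power remains open.

## Appendix A: Proof of Theorem 1

### A.1 The Worst-Case FDX

Fix $n$. By backward induction in (4), $U_{r,v}(w)$ is nondecreasing in $w$ and $v$. For $r<n$ and $v<m_r$, the function $u=U_{r,v}$ therefore satisfies $g\le u\le h$. Prepending a level $x$ to a sequence in (4) gives
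$$x\,h(y)+(1-x)\,u(y)\le u(y+x)\qquad\text{for }y\ge0,\ x\in[0,1].\tag{9}$$

**Upper bound.** Consider the process $U_{|\mathcal R_k|,V_k}(W(k))$, stopped when $V_k\ge m_{|\mathcal R_k|}$ or $|\mathcal R_k|=n$. Suppose its current value is $u(w)$ and the next alpha value is $x$. Put $y=w-x\ge0$.

For a non-null, the next value is $g(y)$ or $u(y)$, and both are at most $u(w)$. For a null, it is $h(y)$ with conditional probability at most $x$, and $u(y)$ otherwise. Since $u\le h$, inequality (9) bounds its conditional mean by $u(w)$.

The process is thus a nonnegative supermartingale. It reaches one if an exceedance occurs by rank $n$, so this has probability at most $U_{0,0}(b_1)$. Now let $n\to\infty$.

**Lower bound.** Read a sequence in (4) as a plan: test independent uniform nulls at levels $x_1,\dots,x_M$ until one is rejected, and if none is, request a true discovery at no cost. Choose nearly optimal sequences at each state reached. This gives a finite decision tree that reaches a state with $v\ge m_r$ with probability arbitrarily close to $U_{0,0}(b_1)$. If then $r<r^*$, request true discoveries up to rank $r^*$, which produces an exceedance.

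To realize the plan, let the odd hypotheses be null with independent uniform p-variables. Let the even ones be non-null with $P_k=2^{-k}$. Skip hypotheses by using level zero, and obtain a true discovery by using level $2^{-k}$ at an even time.

Multiply all null levels by $1-\eta$, and start late enough that the true discoveries cost at most $\eta b_1$ in total. The algorithm obeys $b$, because $(1-\eta)b_r+\eta b_1\le b_r$. The tree is finite, so its success probability is continuous in $\eta$. Letting $\eta\to0$ proves (a). ∎

### A.2 Solving the Recursion

Primes denote right derivatives. We prove (b) by backward induction on $r$, together with four properties of the functions $U_v=U_{r,v}$. There are thresholds $\omega_v\in[0,\infty]$ such that:

- **(P1)** $U_v$ is continuous, equals one exactly on $[\omega_v,\infty)$, and is convex on $[0,\omega_v]$. If $\omega_v<\infty$, it is affine on $[(\omega_v-1)_+,\omega_v]$.
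- **(P2)** $\omega_{v+1}\le(\omega_v-1)_+$.
- **(P3)** $U_v'(w)\le U_{v+1}(w)-U_v(w)$ if $w<\omega_v-1$.
- **(P4)** $U_{v+1}(w)-U_v(w)\le U_{v+1}'(w)$ if $w<\omega_{v+1}$ and $w\le1$.

These hold at rank $n$, where $\omega_v=\infty$ for $v<m_n$ and $\omega_v=0$ otherwise.

Assume them at rank $r+1$, and fix $v<m_r$. Let $u$ be the function proposed in (b). The thresholds of $g$ and $h$ are denoted $\omega_g$ and $z$. By (P2), $z\le(\omega_g-1)_+$. We first show that $u$ satisfies (P1), $u\ge g$ and (9).

We use the following observation. If $1-u(w)=C(\omega-w)_+$ for all $w\ge y$, where $C\ge0$ and $\omega-y\le1$, then (9) holds at $y$. Indeed, $h\le1$ and $(\omega-y-x)_+\le(1-x)(\omega-y)_+$.

**Case 1: $g(1)=1$.** Here $\omega_g\le1$, $z=0$ and $u=g$. Property (P1) is inherited from rank $r+1$, and the observation gives (9) for all $y$.

**Case 2: $g(1)<1$.** Here $z+1\le\omega_g$. On $[0,z)$ we have $u'=h-u$. Since $g(0)<1$, the threshold of $u$ is $z+1$.

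*Convexity.* If $z>0$, apply (P4) at rank $r+1$ at the point $\beta_{r+1}\le1$. This gives
$$u'(0)=h(0)-g(0)\le h'(0).\tag{10}$$
Since $h'$ is nondecreasing on $[0,z)$, on this interval
$$u'(w)=e^{-w}u'(0)+\int_0^we^{t-w}h'(t)\,dt\le h'(w).$$
Hence $u''=h'-u'\ge0$ there. If $0<z<\infty$, both one-sided slopes at $z$ equal $1-u(z)$. So $u$ is convex on $[0,z+1]$, and (P1) holds. If $z=0$, (P1) is immediate.

*The inequality $u\ge g$.* By (P3) at rank $r+1$, $g'\le h-g$ on $[0,z)$. Thus $e^w(u(w)-g(w))$ is nondecreasing there, and it starts at zero. On $[z,z+1]$, the function $g$ is convex, $u$ is affine, and $g\le u$ at both endpoints. Beyond $z+1$ we have $u=1$.

*Inequality (9).* For $y<z$, its left side is $u(y)+xu'(y)$, which is at most $u(y+x)$ by convexity. For $y\ge z$, use the observation.

**Identifying $u$ with $U_{r,v}$.** Iterating (9) and using $u\ge g$ bounds every expression in (4) by $u(w)$. Hence $U_{r,v}\le u$.

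For the reverse inequality, take $M=0$ in Case 1. In Case 2 with $w\le z$, take $M$ equal levels $w/M$. As $M\to\infty$, the expression in (4) converges to the first line of (5). For $z<w\le z+1$, precede such a sequence for wealth $z$ by one test at level $w-z$. Larger $w$ follow by monotonicity.

**Completing the induction.** From now on, $U_v$ and $\omega_v$ refer to rank $r$. Properties (P1)–(P4) are trivial for $v\ge m_r$, so let $v<m_r$. We have $U_{v+1}\ge h$. If $v+1<m_r$, equality holds at $w=0$, by (4).

In both cases above, $z=(\omega_v-1)_+$. Since $\omega_{v+1}\le z$, this proves (P2). If $w<\omega_v-1$, we are in Case 2 and $U_v'(w)=h(w)-U_v(w)$, which proves (P3).

For (P4), suppose that $w<\omega_{v+1}$ and $w\le1$. Then $v+1<m_r$ and $z>w$. Put $d=U_{v+1}(0)-U_v(0)=h(0)-g(0)$. By (10), the contact between $U_{v+1}$ and $h$ at zero, and convexity,
$$d=U_v'(0)\le h'(0)\le U_{v+1}'(0)\le U_{v+1}'(w).$$
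Both $U_v$ and $U_{v+1}$ are convex on $[0,w]$, so
$$U_{v+1}(w)-U_v(w)\le d+wU_{v+1}'(w)-wU_v'(0)=(1-w)d+wU_{v+1}'(w)\le U_{v+1}'(w).$$
This proves (P4) and completes the induction. ∎

## Appendix B: Proof of Theorem 2

**(a)** Call the event in (a) a *crossing*. A first crossing can occur only at a false discovery. Fix $n$, and define $q_j$ on $[c_j,\infty)$ by $q_n\equiv1$ and
$$q_j(x)=\begin{cases}\mathbb E\,q_{j+1}(x+\xi_1),&x\ge c_{j+1},\\(1-c_{j+1}+x)\,q_j(c_{j+1}),&c_j\le x<c_{j+1}.\end{cases}$$
By the Markov property, $q_0(0)=\mathbb E\prod_{j\le n}(1-D_j)$.

Each $q_j$ is continuous, nondecreasing and concave, by backward induction. Indeed, on $[c_{j+1},\infty)$ it is an average of shifts of $q_{j+1}$, and satisfies $q_j'=q_j-q_{j+1}$. Its right slope at $c_{j+1}$ is therefore at most $q_j(c_{j+1})$, the slope of its affine part.

Consider $q_{V_k}(A_k^0)$, replaced by zero upon a crossing, and stopped at the first crossing or the $n$th false discovery. Non-nulls leave it unchanged. Suppose a null is tested at level $\alpha$ from the state $(j,x)$, and put $y=x+\alpha$.

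If $y>c_{j+1}$, then $q_{j+1}(y)\le q_j(y)$, so the conditional mean of the next value is at least
$$\alpha q_{j+1}(y)+(1-\alpha)q_j(y)=q_j(y)-\alpha q_j'(y)\ge q_j(x).$$
If $y\le c_{j+1}$, it is at least
$$(1-\alpha)(1-c_{j+1}+y)\,q_j(c_{j+1})\ge(1-c_{j+1}+x)\,q_j(c_{j+1})=q_j(x).$$
The process is a $[0,1]$-valued submartingale. A crossing among the first $n$ false discoveries thus has probability at most $1-q_0(0)$. Letting $n\to\infty$ gives the upper bound.

For the lower bound, let all p-variables be independent uniform nulls. In the state $(j,x)$, test at level $c_{j+1}-x$ if this is positive, and at a small level $s$ otherwise. The probability of no crossing among the first $n$ false discoveries is $\mathbb E\prod_{j\le n}(1-D_j)$, with each $\xi_j$ replaced by $s$ times a geometric variable of parameter $s$. The product is bounded and continuous in these variables. Let $s\to0$ and then $n\to\infty$.

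**(b)** Given $\Gamma_{j-1}=x$, the event $\Gamma_j>c_j$ has probability $e^{-(c_j-x)_+}$. On that event, $\Gamma_j$ is distributed as $\max(x,c_j)+\xi_j$. Hence $\Pi(c)=\mathbb E[1-e^{-S}]$, where $S=\sum_jD_j$. Now take expectations in
$$1-e^{-S}\le1-\prod_j(1-D_j)\le\min(1,S)\le\tfrac{e}{e-1}(1-e^{-S}).$$

**(c)** An exceedance gives $r\ge r^*$ with $j\equiv V_{t_r}\ge\epsilon r$. Then $A^0_{t_r}\le b_r\le b_{\lfloor j/\epsilon\rfloor}\le c_j$, which is a crossing. This argument needs (3) only with $A_k^0$ in place of $A_k$. ∎

## Appendix C: Proofs of Theorem 3 and Corollary 1

We use Feller's integral test, specialized to exponential variables.

**Fact 1 (Feller [18]).** *For positive nondecreasing $\psi$, the probability that $j-\Gamma_j>\sqrt j\,\psi(j)$ infinitely often is zero if $I(\psi)<\infty$, and one otherwise.*

**Proof of Theorem 3(a).** The sequence $c$ in (6) is a boundary, since $\sqrt i\,\psi(i)$ is nondecreasing. The budget is $\psi$-large and satisfies $b_{\lfloor j/\epsilon\rfloor}\le c_j$. Since $\Gamma_j$ is increasing,
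$$\Pi(c)\le\mathbb P\Big(\inf_j\Gamma_j/j\le\eta\Big)+\mathbb P\Big(\sup_i\big(i-\Gamma_i-\sqrt i\,\psi(i)\big)\ge K\Big).$$
Almost surely, the infimum is positive by the strong law, and the supremum is finite by Fact 1. So $\Pi(c)\to0$ as $\eta\to0$ and $K\to\infty$. Apply Theorem 2(b) and (c). ∎

**Proof of Theorem 3(b).** Put $r_j=\lfloor j/\epsilon\rfloor$ and
$$E_j=\{\Gamma_l\le b_{r_j-j+l}\text{ for }1\le l\le j\}.$$
Consider the plan, in the sense of Appendix A.1, that tests nulls at a constant level $s$ and requests a true discovery only when its wealth is below $s$. If the $l$th false discovery occurs at total spending $Y_l$, its rank is
$$\rho_l=\max\big(\rho_{l-1}+1,\ \min\{r:b_r\ge Y_l\}\big),\qquad\rho_0=0.$$
If $Y_l\le b_{r_j-j+l}$ for all $l\le j$, induction gives $\rho_j\le r_j$. For $j\ge\epsilon r^*$, this means $j\ge m_{\rho_j}$.

The increments of $Y_l$ are $s$ times independent geometric variables, so $(Y_l)$ converges in distribution to $(\Gamma_l)$ as $s\to0$. Passing through finite unions gives $\Phi(b)\ge\mathbb P(\bigcup_{j\ge\epsilon r^*}E_j)$. It suffices to show that $E_j$ occurs infinitely often, almost surely.

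Since $r_j-j\to\infty$ and $b$ is $\psi$-large, for large $j$ and all $0\le i<j$ we have
$$b_{r_j-i}\ge j-\sqrt j\,\psi(j)-K-1-\epsilon i.\tag{11}$$
Let $M_j=\max_{0\le i<j}\{\epsilon i-(\Gamma_j-\Gamma_{j-i})\}$, and choose $\theta>0$ with $e^{\theta\epsilon}\le1+\theta$. Ville's inequality gives $\mathbb P(M_j\ge x)\le e^{-\theta x}$. Hence $M_j=O(\log j)$ almost surely.

The function $\psi+1/\psi$ is nondecreasing, and its square is at most $\psi^2+3$. So $I(\psi+1/\psi)=\infty$. By Fact 1, infinitely many $j$ satisfy
$$\Gamma_j\le j-\sqrt j\,\psi(j)-\sqrt j/\psi(j).$$
For all large such $j$, the law of the iterated logarithm forces $\psi(j)\le\log j$. Hence $\sqrt j/\psi(j)\ge M_j+K+1$. Combining $\Gamma_{j-i}\le\Gamma_j-\epsilon i+M_j$ with (11) shows that $E_j$ occurs. ∎

**Proof of Corollary 1.** Let $c_j=(j/\kappa-a)_+$. We first show that $\Psi(c)<\delta$. Define
$$Z_j(x)=\delta(1+\lambda)^je^{-\lambda x},\qquad S_j=\prod_{i\le j}(1-D_i),\qquad T_j=1-S_j+S_jZ_j(X_j).$$
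We have $\mathbb EZ_j(x+\xi_j)=Z_{j-1}(x)$, and $Z_j(c_j)=1$ whenever $c_j>0$. Treating $D_j=0$ and $D_j>0$ separately gives
$$\mathbb E[T_j-T_{j-1}\mid\xi_1,\dots,\xi_{j-1}]=S_{j-1}\,\frac{1+\lambda D_j-e^{\lambda D_j}}{1+\lambda}\le0.$$
At the first $j$ with $c_j>0$, the inequality is strict with positive probability. Hence $\Psi(c)\le\lim_j\mathbb ET_j<T_0=\delta$.

Choose a default budget $b^\circ$ whose boundary satisfies $\Psi(c^\circ)<\delta-\Psi(c)$, and put $b'=\max(b^{\mathrm{XR}},b^\circ)$. By Theorem 2 and a union bound,
$$\Phi(b')\le\Psi(\max(c,c^\circ))\le\Psi(c)+\Psi(c^\circ)<\delta.$$
The boosts of $b'$ are at most $\epsilon$. They converge to $\epsilon$, because $b'_r=b^\circ_r$ for large $r$.

By induction in Theorem 1(b), every $U_{r,v}$ is 1-Lipschitz. So $x\mapsto\Phi(b'+x)$ is continuous. It equals one for $x\ge m_0$, since $m_0$ tests at level one are then affordable. Some $x>0$ therefore gives $\Phi(b'+x)=\delta$. ∎

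## Appendix D: Proof of Theorem 4

**FDX control.** Let $n_i$ be the number of nulls in block $i$. By (2), each of their p-variables exceeds $1-i^{-1/4}$ with conditional probability at least $i^{-1/4}$. The Azuma–Hoeffding inequality gives $\mathbb P(n_i>i\hat\pi_i)\le\delta/(2i(i+1))$. With probability at least $1-\delta/2$, we thus have $n_i\le i\hat\pi_i$ for all $i$.

Summing the recursion in (7) gives
$$i\ell_i+\sum_{l<i}l\hat\pi_l\ell_l\le\sum_{l<i}B_l.$$
On the preceding event, every $k\in\mathcal I_i$ therefore satisfies
$$A_k^0\le b_1+\sum_{l<i}B_l\le b_{|\mathcal R_{k-1}|+1}.$$
By the proof of Theorem 2(c), an exceedance then implies a crossing. Hence $\mathrm{FDX}\le\delta/2+\Psi(c)\le\delta$. For the plain version, the same bound holds surely for $A_k$, which is (3).

**(a)** By concavity, $\sum_kG(\min(1,b_1\gamma_k))=\infty$. The Borel–Cantelli lemma then gives infinitely many rejections. Consequently, the boosts received converge to $\epsilon$.

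We next show that $\liminf\ell_i>0$. Choose $s\in(0,1)$ with $G(t)\ge8t/\epsilon$ on $[0,s]$. Let $Q_i$ be the number of rejections in block $i$, and put $Y_i=\min\{Q_i,s(i+1)\}$.

Once all remaining boosts are at least $\epsilon/2$, we have $\ell_{i+1}\ge\min\{1,\epsilon Q_i/(2(i+1))\}$. Given the past, $Q_{i+1}$ is then a sum of independent indicators with mean at least $4Y_i$. Chernoff's bound gives
$$\mathbb P(Q_{i+1}<2Y_i\mid\text{past})\le e^{-Y_i/2}.$$

Start from such a block with $Y_i\ge1$; there are infinitely many. As long as $Q_{l+1}\ge2Y_l$ continues to hold, induction gives
$$Y_{i+q}\ge\min\{2^q,\ s(i+q+1)\}\ge1+sq.$$
It holds forever with conditional probability at least
$$\prod_{q\ge0}\big(1-e^{-(1+sq)/2}\big)>0,$$
and in that case $\liminf\ell_l\ge\epsilon s/2$. The conditional probability of $\{\liminf\ell_l>0\}$ is thus infinitely often above a fixed positive constant. By Lévy's zero–one law, this event holds almost surely.

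Hoeffding's inequality and the Borel–Cantelli lemma give $Q_i/i-G(\ell_i)\to0$ and $i^{-3/4}L_i\to G'(1-)=\pi_0$. So $\hat\pi_i\to p$, where $p=1$ for the plain version and $p=\pi_0$ for the adaptive one. Therefore
$$\ell_{i+1}=T(\ell_i)+o(1),\qquad T(t)\equiv\epsilon G(t)+(1-p)t.$$
The map $T$ is continuous and increasing, with $T(t)>t$ on $(0,\tau_p)$ and $T(t)<t$ on $(\tau_p,1]$. The lower and upper limits of $\ell_i$ are positive fixed points of $T$, so both equal $\tau_p$. Hence $\alpha_k\to\tau_p$, and the strong law for bounded martingale differences gives $\mathrm{Pow}_n(\mathcal R_n)\to F(\tau_p)$.

**(b)** Put $\bar\alpha_n=A_n/n$. The same strong law and Jensen's inequality give
$$|\mathcal R_n|/n\le G(\bar\alpha_n)+o(1),\qquad \mathrm{Pow}_n(\mathcal R_n)\le F(\bar\alpha_n)+o(1).$$
By (3), $p\bar\alpha_n\le\epsilon G(\bar\alpha_n)+o(1)$. So $\limsup\bar\alpha_n\le\tau_p$, which proves the bound.

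For the last assertion, suppose the boosts are at most one and $b_r\ge m_r$ for some $r\ge r^*$. Then $b_{r-m_r+l}\ge l$ for $1\le l\le m_r$. A plan can request $r-m_r$ true discoveries and then reject $m_r$ nulls at level one, so $\Phi(b)=1$. Thus $\Phi(b)<1$ implies $\limsup b_r/r\le\epsilon$.

**(c)** Let $f$ be the right derivative of $F$. Put $\tau=\tau_{\pi_0}$, $\mu=\pi_1f(\tau)/\pi_0$ and $\nu=\epsilon/(1-\epsilon)$. The definition of $\tau$ gives $\pi_0\tau=\nu\pi_1F(\tau)$. By strict concavity, $\mu\nu=\tau f(\tau)/F(\tau)<1$.

Given the p-variables, the hypotheses are independently non-null with probabilities $\zeta_k=\pi_1f(P_k)/(\pi_0+\pi_1f(P_k))$. Hoeffding's inequality, the Borel–Cantelli lemma and the strong law give, almost surely,
$$\begin{aligned}|\mathcal S_n\setminus\mathcal H_0|-\mu|\mathcal S_n\cap\mathcal H_0|&\le\sum_{k\le n}\big(\zeta_k-\mu(1-\zeta_k)\big)_++o(n)\\&=n\int_0^1(\pi_1f(t)-\mu\pi_0)_+\,dt+o(n)\\&=n(1-\mu\nu)\pi_1F(\tau)+o(n).\end{aligned}$$
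If $\mathrm{FDP}(\mathcal S_n)\le\epsilon$, the left side is at least $(1-\mu\nu)|\mathcal S_n\setminus\mathcal H_0|$. Dividing by $(1-\mu\nu)\pi_1n$ completes the proof. ∎

## Appendix E: Proof of Theorem 5

**Fact 2 (see Takács [19]).** *For $x>1$ and $u>0$,*
$$\mathbb P(N_t>u+xt\text{ for some }t)=(1-1/x)\sum_{n>u}\mathbb P\big(N_{(n-u)/x}=n\big).$$

**The identity (8).** The supremum in (8) is at least one by the strong law. Apply Fact 2 with $u=ax$ and integrate over $x>1$. Substituting $t=n/x-a$ in the $n$th term gives
$$C_a-1=\sum_{n>a}\int_0^{n-a}\frac{n-a-t}{(a+t)^2}\,\mathbb P(N_t=n)\,dt,$$
which is (8). The integral is finite because $\mathbb E(N_t-t-a)_+\le\sqrt t$.

**Upper bound.** Define
$$\phi(v,x,M)=\mathbb E\max\Big\{M,\ \sup_{t\ge0}\frac{v+N_t}{a+x+t}\Big\}.$$
This function is convex and nondecreasing in $v$. For $\alpha\in[0,1]$,
$$\phi(v,x,M)\ge\mathbb E\,\phi(v+N_\alpha,x+\alpha,M)\ge\alpha\,\phi(v+1,x+\alpha,M)+(1-\alpha)\,\phi(v,x+\alpha,M).$$
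The first inequality discards the times $t<\alpha$. The second uses $\mathbb EN_\alpha=\alpha$ and the fact that a convex sequence lies above the line through its first two terms.

Let $M_k=\max_{0\le i\le k}V_i/(a+A_i^0)$. The term $t=0$ in the definition of $\phi$ shows that $\phi(V_k,A_k^0,M_k)=\phi(V_k,A_k^0,M_{k-1})$. By (2) and the last display, this process is a supermartingale. It dominates $M_k$ and starts at $C_a$, so $\mathbb E\sup_kM_k\le C_a$.

For $r\ge r^*$, the budget gives $a+A^0_{t_r}\le\beta r$. Hence $\mathrm{FDP}(\mathcal R_{t_r})\le\beta M_{t_r}$, and $\mathrm{SupFD}\le C_a\beta$.

**Sharpness.** Let $\beta<1$ and $r^*=\lceil a/\beta\rceil+1$. Begin with $r^*$ non-nulls whose p-variables are zero, and then alternate independent uniform nulls with such non-nulls. Test the nulls at level $\beta$ and the non-nulls at level zero. This obeys the budget.

After $i$ pairs containing $V$ false discoveries,
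$$\frac{\mathrm{FDP}}{\beta}=\frac{V}{\beta r^*+\beta i+\beta V}.$$
Take $i=\lfloor t/\beta\rfloor$ and let $\beta\to0$. The right side converges in distribution to $N_t/(a+t)$, jointly over any finite set of times. Fatou's lemma, followed by monotone convergence over these finite sets, gives $\liminf_{\beta\to0}\mathrm{SupFD}/\beta\ge C_a$. ∎
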